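\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\muHT}{\hat{\mu}_{\mathrm{HT}}}
\newcommand{\muH}{\hat{\mu}_{\textup{H\'ajek}}}
\newcommand{\muAN}{\hat{\mu}_{\mathrm{AN}}}
\newcommand{\muSAN}{\hat{\mu}_{\mathrm{SAN}}}
\newcommand{\mueff}{\hat{\mu}_{\mathrm{eff}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Safe adaptive normalization for IPW estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

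\maketitle

\begin{abstract}
For bounded responses under overlap, Khan and Ugander showed that an adaptively normalized inverse probability weighted (IPW) estimator is asymptotically at least as good as the Horvitz--Thompson and H\'ajek estimators. We prove a finite-sample form of this theorem that needs neither assumption. For every Bernoulli design and every population, a closed-form modification of their estimator has mean squared error at most a ridge-penalized oracle variance, with leading constant one. It therefore dominates Horvitz--Thompson at every sample size. We find the asymptotically optimal penalty over all estimators, and show that with $d$ regression controls of balanced leverage, domination costs a fraction of order $\min(1,d^2/n)$ of the oracle gain. We then construct an estimator that never loses to Horvitz--Thompson on any fixed population and attains the semiparametric efficiency bound whenever Horvitz--Thompson has finite variance. For the super-population mean, such domination is possible if and only if the sampling probabilities are bounded away from one.
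\end{abstract}

\section{Introduction}

Suppose that each of $n$ responses $y_1,\ldots,y_n$ is revealed independently, with a known probability $p_k$, and that we wish to estimate their mean. Let $I_k$ indicate that $y_k$ is revealed, and put
\[
W_k=\frac{I_k}{p_k},\qquad a_k=\frac{1-p_k}{p_k},\qquad \hat S=\sum_{k=1}^n W_ky_k,\qquad \hat n=\sum_{k=1}^n W_k .
\]
The two classical choices are the Horvitz--Thompson estimator $\muHT=\hat S/n$ \cite{ht} and the H\'ajek estimator $\muH=\hat S/\hat n$. Following a suggestion of Trotter and Tukey \cite{tt}, Khan and Ugander \cite{ku} divide $\hat S$ by a data-dependent combination of $n$ and $\hat n$. They arrive at the adaptively normalized estimator
\begin{equation}\label{eq:an}
\muAN=\frac1n\sum_{k=1}^n W_ky_k\left(1-\frac{a_k(\hat n-n)}{\sum_j a_jW_j}\right).
\end{equation}
Their main result \cite[Theorem 3]{ku} concerns i.i.d.\ units with bounded responses and $\delta\le p_k\le1-\delta$. It states that $\muAN$ is asymptotically normal, with variance no larger than that of either classical estimator. They also give a heuristic argument for a gain in finite samples.

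We ask whether this asymptotic gain can be had with no loss against Horvitz--Thompson at any sample size, on any population. We call an estimator with that property \emph{safe}. Theorem~\ref{thm:main} shows that a small change to \eqref{eq:an} is safe, and that in fact
\begin{equation}\label{eq:intro}
n^2\,\mathrm{MSE}\le\min_{\beta\in\R}\left\{\sum_{k=1}^n a_k(y_k-\beta)^2+\frac{9\beta^2}{2\min_kp_k^2}\right\}
\end{equation}
for all $n$, $p$ and $y$. Without the penalty, the right side is the finite-population form of the asymptotic variance in \cite{ku}. Theorem~\ref{thm:penalty} identifies the smallest penalty that any estimator can achieve for large $n$, and Theorem~\ref{thm:controls} treats several regression controls. Theorem~\ref{thm:efficient} lowers the asymptotic variance itself, to the semiparametric bound, while keeping safety and assuming only a second moment. Together with Theorem~\ref{thm:converse}, it also settles when safety is possible for the super-population mean.

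\paragraph{Motivation for safe normalization.}
Take $n=10$ and $p_k=1/2$, with five responses equal to $1$ and five equal to $-1$. The best value of $\beta$ is zero, so estimating it only adds noise. The MSE of $\muHT$ is $0.100$, while that of $\muAN$ is $0.143$. One might expect every adaptive method to lose on such a population.

However, under overlap the noise from estimating $\beta$ increases the MSE by a relative amount of order $1/n$. Shrinking the weights by a relative amount of that order recovers this loss, at the price of a bias. If unit $k$ is shrunk in proportion to $a_k$, then the bias is proportional to $\sum_ka_ky_k$. The gain from normalization is proportional to the square of the same sum. So the bias appears only on populations where there is a gain to pay for it. Our estimator has MSE $0.088$ in the example. When all ten responses equal $1$ it has MSE $0.038$, against $0.100$ for $\muHT$.

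\subsection{Related work}

The estimator \eqref{eq:an} uses the importance weights as a control variate \cite{hesterberg,ku}. Jeunen and Gupta \cite{jg} compare such additive corrections with self-normalization asymptotically. Zhao \cite{zhao} optimizes the control variate itself, computing the finite-sample variance at the oracle coefficient and showing that an estimated coefficient matches it in the limit. Mani et al.\ \cite{mani} quantify the finite-sample harm from estimating the coefficient in prediction-powered inference.

The closest finite-sample analysis is that of Abadie et al.\ \cite{loora}, who compute the exact variance of an unbiased leave-one-out ridge adjustment. Its terms are a leverage-inflated residual sum of squares and a nonnegative second-order remainder. The off-diagonal part of our correction is a statistic of this kind; see also \cite{loop,hoif}. An unbiased estimator cannot satisfy \eqref{eq:intro}, since $\muHT$ is admissible among unbiased estimators \cite{gj}. Our addition is a diagonal term, chosen so that both the remainder and the resulting bias are absorbed. Harshaw et al.\ \cite{gsw} bound the MSE by a multiple of a ridge loss, but do so by changing the design.

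That biased estimators can dominate $\muHT$ is known. Shrinking by a constant factor when the sample size is random goes back, to our knowledge, to Godambe and Joshi \cite{gj}. Zong, Zhu and Zou \cite{zzz} obtain domination under our design by raising the few smallest probabilities. For bounded responses under overlap, both devices leave the asymptotic variance of $\muHT$ unchanged. Efficient estimators are also classical \cite{rrz,hahn}. We know of no earlier estimator shown both to dominate $\muHT$ and to attain the variance of \cite{ku} or the efficiency bound.

\section{Problem formulation and notation}

In the \emph{fixed-population model}, $y\in\R^n$ and $p\in(0,1)^n$ are arbitrary, and the $I_k\sim\mathrm{Ber}(p_k)$ are independent. An estimator is any measurable function of $(I_k,I_ky_k)_{k\le n}$, and may depend on $p$. We set $\muH=\muAN=0$ on the empty sample. The target is $\bar y=n^{-1}\sum_ky_k$, and we write
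\[
R(\hat\mu,y)=n^2\,\E(\hat\mu-\bar y)^2,\qquad V(f)=\sum_{k=1}^na_k(y_k-f_k)^2\quad(f\in\R^n).
\]
A scalar argument of $V$ stands for a constant vector. Thus $R(\muHT,y)=V(0)$. The usual linearized variances of $\muH$ and $\muAN$, on the same scale, are $V(\bar y)$ and $\min_\beta V(\beta)$.

We use the notation
\[
A=\sum_ka_k,\qquad \alpha=\max_ka_k,\qquad \xi_k=\frac{W_k-1}{\sqrt{a_k}},\qquad u_k=\sqrt{a_k}\,y_k,\qquad v_k=\sqrt{\frac{a_k}{A}},
\]
and $P=\Id-vv^\top$. The $\xi_k$ are independent with mean zero and variance one, $v$ is a unit vector, and $\hat S-n\bar y=\ip{\xi}{u}$. For $C\ge0$,
\begin{equation}\label{eq:ridge}
\min_\beta\{V(\beta)+C\beta^2\}=|Pu|^2+\frac{C}{A+C}\ip vu^2 .
\end{equation}
Here $|\cdot|$ is the Euclidean norm. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $e_k$ for the coordinate vectors.

In the \emph{super-population model}, the pairs $(X_k,Y_k)$ are i.i.d.\ from a law $\mathcal D$ on $\mathcal X\times\R$, where $\mathcal X$ has a countably generated $\sigma$-field. All $X_k$ are observed. Given the pairs, sampling is as above with $p_k=p(X_k)$, for a known measurable $p:\mathcal X\to(0,1)$. The target is $\mu=\E Y$. We put $a(x)=(1-p(x))/p(x)$ and $m(x)=\E[Y\mid X=x]$. The model of \cite[Theorem 3]{ku} is the case $X_k=p_k$. In place of boundedness and overlap, we ask only that $\muHT$ have finite variance.

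\begin{assumption}[Finite variance]\label{ass}
$\E[Y^2/p(X)]<\infty$.
\end{assumption}

The variance formulas in \cite{ku} describe the error about the average $\bar Y$ of all $n$ responses. For the error about $\mu$ one adds $\var(Y)$ to each, which does not affect their comparison.

\section{Safe adaptive normalization}

We begin with the estimator and its risk bound, and then examine how far the bound can be improved. Proofs not given here are in Appendix~\ref{app}.

\subsection{A finite-sample oracle inequality}

Let $\nu=1+\frac32\alpha$ and $C_0=(1+\frac32\alpha)(1+3\alpha)$. Since $1+\alpha=1/\min_kp_k$, we have $C_0\le 9/(2\min_kp_k^2)$. Define the safe adaptively normalized estimator
\begin{equation}\label{eq:san}
\muSAN=\frac1n\sum_{k=1}^nW_ky_k\left(1-\frac{a_k(\hat n-n+\nu-a_k)}{A+C_0}\right).
\end{equation}
It takes $O(n)$ time to compute, and its weights do not depend on the responses.

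\begin{theorem}\label{thm:main}
For every $n\ge1$, $p\in(0,1)^n$ and $y\in\R^n$,
\[
R(\muSAN,y)\le\min_{\beta\in\R}\{V(\beta)+C_0\beta^2\},
\]
with strict inequality unless $y=0$.
\end{theorem}

Taking $\beta=0$ shows that $\muSAN$ strictly improves on $\muHT$ for every nonzero population. Taking $\beta=\sum_ka_ky_k/A$ shows that its MSE exceeds the oracle value $\min_\beta V(\beta)/n^2\le V(\bar y)/n^2$ by at most $C_0\max_ky_k^2/n^2$. Under the assumptions of \cite{ku}, the coefficients of $1-\hat n/n$ in \eqref{eq:an} and \eqref{eq:san} have the same limit, and the term involving $\nu-a_k$ is $O(1/n)$. Hence $\muSAN$ also satisfies their CLT.

The proof uses a family of corrections that will serve throughout. For an $n\times n$ matrix $G$, define the statistic
\[
J_G=\sum_kW_ky_k\Big(G_{kk}+\sqrt{a_k}\sum_{j\ne k}G_{jk}\xi_j\Big).
\]
Substituting $W_k=1+\sqrt{a_k}\,\xi_k$ gives
\begin{equation}\label{eq:decomp}
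J_G=b_G(u)+\ip{\xi}{Gu}+Q_G(u),
\end{equation}
where
\[
b_G(u)=\sum_kG_{kk}y_k,\qquad Q_G(u)=\sum_{j\ne k}G_{jk}\sqrt{a_k}\,u_k\,\xi_j\xi_k .
\]
The variables $1$, $\xi_j$ and $\xi_j\xi_k$ $(j<k)$ are orthonormal. So the three terms of \eqref{eq:decomp} are orthogonal, and
\begin{equation}\label{eq:Q}
\E Q_G(u)^2=\sum_{j<k}\big(G_{jk}\sqrt{a_k}\,u_k+G_{kj}\sqrt{a_j}\,u_j\big)^2\le2\sum_ka_ku_k^2\sum_{j\ne k}G_{jk}^2 .
\end{equation}

\begin{lemma}\label{lem:key}
Let $H$ be symmetric with $0\preceq H\preceq\Id$. Let $c\in\R^n$ and $B\ge0$ satisfy
\[
c_k\ge(1+\tfrac32a_k)H_{kk}\ \text{ for all }k,\qquad\Big(\sum_kc_ky_k\Big)^2\le B\,u^\top Hu\ \text{ for all }y.
\]
Let $G$ be $H$ with its diagonal replaced by $c$. Put $\bar c=\max_kc_k$, take $\tau\ge B+\frac32\bar c$, and set $\gamma=1/(1+\tau)$. Then $\hat\mu=(\hat S-\gamma J_G)/n$ satisfies
\[
R(\hat\mu,y)\le|u|^2-\gamma\,u^\top Hu .
\]
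The inequality is strict if $y\neq0$ and all $H_{kk}$ are positive.
\end{lemma}

\begin{proof}
Put $\epsilon_k=c_k-H_{kk}$, so that $\frac32a_kH_{kk}\le\epsilon_k\le\bar c$. Let $F=u^\top Hu$ and $F'=\sum_k\epsilon_ku_k^2$. By \eqref{eq:decomp},
\[
R(\hat\mu,y)=|u|^2-2\gamma(F+F')+\gamma^2\big\{b_G(u)^2+|Gu|^2+\E Q_G(u)^2\big\}.
\]
We bound the three terms in braces. The first is at most $BF$. For the second, $|Hu|^2\le F$ and $2st\le\frac23s^2+\frac32t^2$ give
\[
|Gu|^2=|Hu|^2+2\sum_k\epsilon_ku_k(Hu)_k+\sum_k\epsilon_k^2u_k^2\le(1+\tfrac32\bar c)F+(\tfrac23+\bar c)F'.
\]
For the third, $\sum_jH_{jk}^2=(H^2)_{kk}\le H_{kk}$, so \eqref{eq:Q} gives $\E Q_G(u)^2\le\frac43F'$. The braces are therefore at most $(1+\tau)F+(2+\bar c)F'$, and
\[
R(\hat\mu,y)\le|u|^2-\gamma F-\gamma\{2-\gamma(2+\bar c)\}F' .
\]
Finally $\gamma(2+\bar c)\le2$, strictly if $\bar c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
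Take $H=vv^\top$ and $c_k=\nu a_k/A$. Then $(\sum_kc_ky_k)^2=(\nu^2/A)\ip vu^2$, so Lemma~\ref{lem:key} applies with $\tau=(\nu^2+\frac32\nu\alpha)/A=C_0/A$. Its bound is \eqref{eq:ridge} with $C=C_0$. Its estimator is \eqref{eq:san}, because $\sum_{j\ne k}(W_j-1)=\hat n-n-a_k$ when $I_k=1$.
\end{proof}

\paragraph{Comparison with the H\'ajek estimator.}
Theorem~\ref{thm:main} compares exactly with $\muHT$, but only with the linearized variance of $\muH$, up to the penalty. An exact comparison with both is impossible.

\begin{proposition}\label{prop:both}
Suppose all $p_k$ equal $p$ and $n(1-p)^{n-1}<1$. Then $\muAN=\muH$ has larger MSE than $\muHT$ for every $y\ne0$ with $\bar y=0$. Moreover, no estimator satisfies
\[
R(\hat\mu,y)\le\min\{R(\muHT,y),R(\muH,y)\}\quad\text{for all }y.
\]
\end{proposition}

\subsection{The optimal choice of penalty}

Let $C^*(p)$ be the infimum of those $C\ge0$ for which some estimator, linear or not, satisfies
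\begin{equation}\label{eq:oracle}
R(\hat\mu,y)\le\min_\beta\{V(\beta)+C\beta^2\}\quad\text{for all }y\in\R^n .
\end{equation}
Theorem~\ref{thm:main} gives $C^*(p)\le C_0$. For large $n$ we can determine $C^*(p)$ for each design.

\begin{theorem}\label{thm:penalty}
Fix $\delta>0$. Uniformly over $p\in[\delta,1-\delta]^n$, we have $C^*(p)=\kappa(p)^2+O(n^{-1/4})$, where
\begin{equation}\label{eq:kappa}
\kappa(p)=\frac12-\frac12\sum_k\frac{a_k}{A}\,\frac1{p_k}-\frac1\pi\int_0^\infty\log\left(\sum_k\frac{a_k}{A}\,\frac{t^2p_k^2}{1+t^2p_k^2}\right)dt .
\end{equation}
\end{theorem}

When all $p_k$ equal $p$, the formula reduces to $\kappa=(1+p)/(2p)$. So the order $1/\min_kp_k^2$ in \eqref{eq:intro} cannot be improved. Among penalties that depend only on $\min_kp_k$, the choice $C_0$ is within a factor $18$ of the best.

The integral has a geometric source. To first order, the error of a control variate estimator is $\ip{\xi}{Pu}$. Any rotation of $Pu$ has the same length, and so gives the same first-order variance. When the $p_k$ are unequal, a suitable rotation reduces the second-order cost, and \eqref{eq:kappa} is the value of the best one.

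\subsection{Extension to regression controls}

Let $\mathcal F\subseteq\R^n$ be a known subspace of dimension $d$ that contains the constants. Let $\Pi$ be the orthogonal projection onto $\{(\sqrt{a_k}f_k)_k:f\in\mathcal F\}$. The oracle variance is $V_{\mathcal F}=\min_{f\in\mathcal F}V(f)=|u|^2-|\Pi u|^2$. We measure leverage by $L=\max_kA\Pi_{kk}/a_k$. Always $L\ge d$, with equality, for example, for the indicators of $d$ strata with equal sums of $a_k$.

Let $\theta^*$ be the infimum of those $\theta\in[0,1]$ for which some estimator satisfies
\begin{equation}\label{eq:fraction}
R(\hat\mu,y)\le V_{\mathcal F}+\theta\,\{V(0)-V_{\mathcal F}\}\quad\text{for all }y\in\R^n .
\end{equation}
Such an estimator is safe and gives up at most a fraction $\theta$ of the oracle gain.

\begin{theorem}\label{thm:controls}
For every $n$, $p\in(0,1)^n$ and $\mathcal F$ as above,
\[
\frac{d^2}{4A+2d^2}\le\theta^*\le\frac{C_0L^2}{A+C_0L^2}.
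\]
In particular, under overlap and with $L=O(d)$, we have $\theta^*\asymp\min(1,d^2/n)$.
\end{theorem}

\subsection{Asymptotic efficiency}

Since $o(\sqrt n)$ controls can be used safely at a vanishing cost, we can let the controls grow with $n$ and aim for the smallest possible asymptotic variance. In the super-population model this is the semiparametric bound \cite{rrz,hahn}
\[
\sigma^2_{\mathrm{eff}}=\var(Y)+\E[a(X)\var(Y\mid X)],
\]
which is the variance of $\psi_k=m(X_k)+W_k(Y_k-m(X_k))-\mu$.

\begin{theorem}\label{thm:efficient}
For every $p:\mathcal X\to(0,1)$ there is an explicit estimator $\mueff$, linear in the observed responses, with the following properties.
\begin{enumerate}[(i)]
\item For every $n$ and all fixed covariates and responses, $R(\mueff,y)\le R(\muHT,y)$.
\item Under Assumption~\ref{ass}, $n\,\E(\mueff-\mu-n^{-1}\sum_k\psi_k)^2\to0$. Hence
\[
\sqrt n(\mueff-\mu)\xrightarrow{d}N(0,\sigma^2_{\mathrm{eff}})\quad\text{and}\quad n\,\E(\mueff-\mu)^2\to\sigma^2_{\mathrm{eff}}.
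\]
\item If $\sup_xp(x)<1$, then for every $n$ and every $\mathcal D$ satisfying Assumption~\ref{ass},
\begin{equation}\label{eq:super}
\E(\mueff-\mu)^2\le\E(\muHT-\mu)^2,
\end{equation}
with strict inequality unless $Y=0$ almost surely.
\end{enumerate}
\end{theorem}

The asymptotic variance of $\muAN$ is $\sigma^2_{\mathrm{eff}}+\min_\beta\E[a(X)(m(X)-\beta)^2]$. So even with $X_k=p_k$, where no extra information is used, part (ii) improves strictly on \cite{ku} unless $\E[Y\mid p]$ is constant.

The condition in part (iii) concerns only the known function $p$, and it is necessary.

\begin{theorem}\label{thm:converse}
Suppose $\sup_xp(x)=1$, and fix $n$. If an estimator satisfies $\E(\hat\mu-\mu)^2\le\E(\muHT-\mu)^2$ for every finitely supported $\mathcal D$, then $\hat\mu=\muHT$.
\end{theorem}

\section{Applications}

We now revisit the three applications considered in \cite{ku}, with known probabilities throughout.

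\subsection{AIPW estimation}

Let $f$ be a fixed outcome model, for instance one fitted on separate data. The augmented IPW estimator is $n^{-1}\sum_kf(X_k)$ plus $\muHT$ applied to the residuals $Y_k-f(X_k)$. Replacing $\muHT$ by $\muSAN$ or $\mueff$ cannot increase the fixed-population MSE, by Theorems~\ref{thm:main} and~\ref{thm:efficient}(i). With $\mueff$, Theorem~\ref{thm:efficient}(ii) applied to the residuals gives the influence function $\psi_k$. The result is therefore efficient for every $f$ with $\E[f(X)^2/p(X)]<\infty$, however misspecified.

\subsection{ATE estimation}

If Assumption~\ref{ass} holds in each arm, then applying $\mueff$ to each arm and subtracting gives an efficient estimator of the average treatment effect. Safety does not pass to the difference, and no other construction can restore it. Indeed, the Horvitz--Thompson difference has zero error whenever the potential outcomes satisfy $y_k(1)/p_k+y_k(0)/(1-p_k)=0$ for all $k$. Every data set can be completed to such a population. An estimator that is no worse on all fixed populations must therefore equal the Horvitz--Thompson difference.

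\subsection{Policy evaluation}

The value of a fixed policy $h:\mathcal X\to\{0,1\}$ is the mean of $Y(h(X))$. This response is observed with probability $p(X)$ or $1-p(X)$, according to $h(X)$. If $\delta\le p\le1-\delta$ and the outcomes have finite variance, all of Theorem~\ref{thm:efficient} applies. The policy value then has an efficient estimator that dominates the IPW estimator at every $n$.

\section{Discussion}

Under independent sampling, the asymptotic gain of adaptive normalization, and the larger gain of full efficiency, are compatible with exact domination of the Horvitz--Thompson estimator.

Some questions remain. We have determined $C^*(p)$ only for large $n$ under overlap, and we do not claim that the constant $9/2$ in \eqref{eq:intro} is optimal. The tuning of $\mueff$ is chosen to make Theorem~\ref{thm:efficient} hold without smoothness assumptions, and its convergence may be slow. In practice, \eqref{eq:san} or the estimator of Theorem~\ref{thm:controls} is the natural choice. Finally, the decomposition \eqref{eq:decomp} is orthogonal because the $I_k$ are independent. It would be interesting to know which dependent designs allow a bound like \eqref{eq:intro}.

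\begin{thebibliography}{99}

\bibitem{loora} A.~Abadie, M.~Ghadiri, A.~Jadbabaie, and M.~JafariNodeh. Unbiased regression-adjusted estimation of average treatment effects in randomized controlled trials. arXiv:2511.03236, 2025.

\bibitem{gm} M.~Ghosh and G.~Meeden. \emph{Bayesian Methods for Finite Population Sampling}. Chapman \& Hall, 1997.

\bibitem{gj} V.~P. Godambe and V.~M. Joshi. Admissibility and Bayes estimation in sampling finite populations. I. \emph{Annals of Mathematical Statistics}, 36:1707--1722, 1965.

\bibitem{gkkw} L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak, and H.~Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.

\bibitem{hahn} J.~Hahn. On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica}, 66:315--331, 1998.

\bibitem{gsw} C.~Harshaw, F.~S\"avje, D.~Spielman, and P.~Zhang. Balancing covariates in randomized experiments with the Gram--Schmidt walk design. arXiv:1911.03071, 2019.

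\bibitem{hesterberg} T.~Hesterberg. Weighted average importance sampling and defensive mixture distributions. \emph{Technometrics}, 37:185--194, 1995.

\bibitem{ht} D.~G. Horvitz and D.~J. Thompson. A generalization of sampling without replacement from a finite universe. \emph{Journal of the American Statistical Association}, 47:663--685, 1952.

\bibitem{jg} O.~Jeunen and S.~Gupta. Additive control variates dominate self-normalisation in off-policy evaluation. arXiv:2602.14914, 2026.

\bibitem{joshi} V.~M. Joshi. Admissibility and Bayes estimation in sampling finite populations. II. \emph{Annals of Mathematical Statistics}, 36:1723--1729, 1965.

\bibitem{ku} S.~Khan and J.~Ugander. Adaptive normalization for IPW estimation. arXiv:2106.07695, 2021.

\bibitem{mani} P.~Mani, P.~Xu, Z.~C. Lipton, and M.~Oberst. No free lunch: Non-asymptotic analysis of prediction-powered inference. arXiv:2505.20178, 2025.

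\bibitem{odonnell} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{rrz} J.~M. Robins, A.~Rotnitzky, and L.~P. Zhao. Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association}, 89:846--866, 1994.

\bibitem{sion} M.~Sion. On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8:171--176, 1958.

\bibitem{tt} H.~F. Trotter and J.~W. Tukey. Conditional Monte Carlo for normal samples. In \emph{Symposium on Monte Carlo Methods}, 1954.

\bibitem{loop} E.~Wu and J.~A. Gagnon-Bartsch. The LOOP estimator: Adjusting for covariates in randomized experiments. \emph{Evaluation Review}, 42:458--488, 2018.

\bibitem{zhao} J.~Zhao. Optimal control variates for survey sampling and causal inference. arXiv:2608.15333, 2026.

\bibitem{hoif} S.~Zhao, X.~Wang, L.~Liu, and X.~Zhang. Covariate adjustment in randomized experiments motivated by higher-order influence functions. arXiv:2411.08491, 2024.

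\bibitem{zzz} X.~Zong, R.~Zhu, and G.~Zou. Improved Horvitz--Thompson estimator in survey sampling. \emph{Survey Methodology}, 45(1), 2019. arXiv:1804.04255.

\end{thebibliography}

\appendix

\section{Technical proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:both}}

With equal probabilities, both $\muAN$ and $\muH$ equal the mean of the observed responses. Let $q=1-p$, and suppose $\bar y=0$ and $y\neq 0$. Given that $s\ge1$ units are observed, this mean has second moment $|y|^2(n-s)/\{sn(n-1)\}$. Let $K\sim\mathrm{Bin}(n-2,p)$. The identity $\binom ns s(n-s)=n(n-1)\binom{n-2}{s-1}$ gives
\[
\frac{R(\muH,y)}{R(\muHT,y)}=\E\left[\frac{n^2p^2}{(1+K)^2}\right]\ge\left(\E\frac{np}{1+K}\right)^2=\left(\frac{n(1-q^{n-1})}{n-1}\right)^2>1 .
\]

The second claim rests on the admissibility of the sample mean \cite{joshi}. We include the short stepwise Bayes argument \cite{gm} for the case we need. Suppose $R(\hat\mu,\cdot)\le R(\muH,\cdot)$. Taking $y=0$ shows that $\hat\mu=0$ on the empty sample. Taking $y$ constant then shows that $\hat\mu=\muH$ whenever the observed responses are all equal.

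Now consider $y\in\{n-1,-1\}^n$ with exactly $j$ entries equal to $n-1$, where $1\le j\le n-1$. Give it prior weight $\int_0^1t^{j-1}(1-t)^{n-j-1}dt$. Suppose a sample of size $s$ contains $i$ such entries, with $0<i<s$. Each unobserved entry then equals $n-1$ with posterior probability $i/s$, so the posterior mean of $\bar y$ is $\muH$. Since $\hat\mu$ has no larger Bayes risk, it equals $\muH$ on these samples too. Thus the two estimators have the same risk at $y=(n-1,-1,\ldots,-1)$, where both lose to $\muHT$. \qed

\subsection{Tools for the lower bounds}

A \emph{linear} estimator has the form $n\hat\mu=\sum_kw_ky_k$, where $w_k$ is a function of $(I_1,\ldots,I_n)$ that vanishes when $I_k=0$. A standard Gaussian-prior argument reduces quadratic risk bounds to this case.

\begin{lemma}\label{lem:linear}
Let $\Omega$ be symmetric. If some estimator has $R(\hat\mu,y)\le y^\top\Omega y$ for all $y$, then so does some linear estimator.
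\end{lemma}

\begin{proof}
For $\Sigma\succeq0$ with $\tr\Sigma=1$, let
\[
\Phi(w,\Sigma)=\E[(w-\mathbf 1)^\top\Sigma(w-\mathbf 1)]-\tr(\Omega\Sigma).
\]
Under the prior $y\sim N(0,\Sigma)$ the Bayes estimator is linear, so $\min_w\Phi(w,\Sigma)\le0$. The function $\Phi$ is continuous, convex in the finite-dimensional variable $w$, and linear in $\Sigma$, which ranges over a compact convex set. The minimax theorem \cite{sion} gives $\inf_w\max_\Sigma\Phi\le0$. The infimum is attained because $\Phi(w,\Id/n)\to\infty$ as $w\to\infty$. Now take $\Sigma=yy^\top/|y|^2$.
\end{proof}

Define two matrix norms by
\[
\|G\|_D^2=\sum_{j,k}\frac{G_{jk}^2}{p_k},\qquad\|G\|_\circ^2=\sum_kG_{kk}^2+\sum_{j\ne k}\frac{G_{jk}^2}{p_k}=\|G\|_D^2-\sum_ka_kG_{kk}^2 .
\]

\begin{lemma}\label{lem:trace}
Suppose some estimator satisfies \eqref{eq:fraction} with $\theta\in[0,1]$. Then there is a matrix $M$ with $\|M\|\le1$ and $|Mv|^2\le\theta$, such that $G=\Id-M$ satisfies
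\[
2\tr G\ge(1-\theta)d+\|G\|_\circ^2\qquad\text{and}\qquad(\tr G)^2\le\theta A .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear} we may take the estimator to be linear. With $\zeta_k=(w_k-1)/\sqrt{a_k}$, the hypothesis reads
\begin{equation}\label{eq:zeta}
\E\ip{\zeta}{u}^2\le|u|^2-(1-\theta)|\Pi u|^2 .
\end{equation}
Let $M_{jk}=\E[\xi_j\zeta_k]$. Bessel's inequality gives $|Mu|^2\le\E\ip\zeta u^2$. Since $\Pi v=v$, the two claims about $M$ follow.

We can write $w_k=W_k\phi_k$ with $\phi_k$ a function of $(I_j)_{j\ne k}$. As $\E[\xi_kW_k]=\sqrt{a_k}$, we get
\[
M_{kk}=\E w_k,\qquad\E[\xi_j\xi_k\zeta_k]=\E[\xi_j\phi_k]=\sqrt{a_k}\,M_{jk}\quad(j\ne k).
\]
Bessel's inequality now gives $\E\zeta_k^2\ge|Me_k|^2+a_k\sum_{j\ne k}M_{jk}^2$. Summing over $k$ and using \eqref{eq:zeta} at $u=e_k$,
\[
n-(1-\theta)d\ge n-2\tr G+\|G\|_\circ^2 .
\]
Finally, at $y=\mathbf 1$ the error $\ip\zeta u$ has mean $-\tr G$, and the right side of \eqref{eq:zeta} is $\theta A$.
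\end{proof}

\subsection{Proof of Theorem~\ref{thm:penalty}}

In this subsection, implied constants depend only on $\delta$. We have $a_k\asymp1$, $A\asymp n$ and $v_k\asymp n^{-1/2}$. Write $\kappa=\kappa(p)$, and define
\[
D=\diag(1/p_k),\qquad Z=(PD^2P)^{1/2},\qquad U=DZ^+,\qquad G^*=\Id-U,
\]
where $Z^+$ is the pseudoinverse. The kernel of $Z$ is spanned by $v$, so $Uv=0$, $U^\top U=P$ and $ZU^\top=PD$.

\begin{lemma}\label{lem:rotation}
\begin{enumerate}[(i)]
\item Every entry of $G^*$ is $O(1/n)$.
\item $\|G^*\|_D^2=2\kappa-1$, and $\tr G^*+\frac12\sum_ka_k|G^*e_k|^2=\kappa$.
\item If $\|M\|\le1$ and $Mv=0$, then $\|\Id-M\|_D^2\ge2\kappa-1+\|M-U\|_D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_t=(D^2+t^2\Id)^{-1}$. The inverse of $P(D^2+t^2\Id)P$ on $v^\perp$ is $K_t-K_tvv^\top K_t/(v^\top K_tv)$. Integrating, and using $s^{-1}=\frac2\pi\int_0^\infty(s^2+t^2)^{-1}dt$, we obtain
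\[
G^*=\frac2\pi\int_0^\infty\frac{DK_tvv^\top K_t}{v^\top K_tv}\,dt .
\]
Since $(K_t)_{kk}\le\delta^{-2}v^\top K_tv$ and $\frac2\pi\int_0^\infty DK_t\,dt=\Id$, we have $0\le G^*_{jk}\le\delta^{-2}v_jv_k$. This proves (i).

Next, $(PDP)^2\preceq PD^2P$, so $\Lambda=Z-PDP\succeq0$ by operator monotonicity of the square root. For $M$ as in (iii) we have $M=MP$ and $\tr(M\Lambda M^\top)\le\tr\Lambda$. Therefore
\begin{align*}
\|\Id-M\|_D^2&=\tr D-2\tr(MD)+\tr(MZM^\top)-\tr(M\Lambda M^\top)\\
&\ge\tr D-\tr Z-\tr\Lambda+\tr\{(M-U)Z(M-U)^\top\},
\end{align*}
with equality at $M=U$. The last trace is at least $\|M-U\|_D^2$, because $Z\succeq PDP$. The remaining terms equal $2(\tr D-\tr Z)-v^\top Dv$.

To evaluate them, note that $Z^2$ has the same eigenvalues as $DPD=D^2-Dvv^\top D$. Using $s=\frac1\pi\int_0^\infty\log(1+s^2/t^2)\,dt$ and the matrix determinant lemma,
\[
\tr D-\tr Z=\frac1\pi\int_0^\infty\log\frac{\det(D^2+t^2\Id)}{\det(DPD+t^2\Id)}\,dt=-\frac1\pi\int_0^\infty\log(t^2v^\top K_tv)\,dt .
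\]
By \eqref{eq:kappa}, $2(\tr D-\tr Z)-v^\top Dv=2\kappa-1$. This proves (iii) and the first identity in (ii). The second follows from the first, since $\tr(U^\top U)=n-1$ gives $2\tr G^*=1+\|G^*\|_F^2$.
\end{proof}

By (i) and (ii), $\frac12\le\kappa=O(1)$. Also $C^*(p)\le C_0=O(1)$, so it suffices to treat large $n$.

\paragraph{The lower bound.}
Suppose \eqref{eq:oracle} holds with $C\le C_0$. By \eqref{eq:ridge}, Lemma~\ref{lem:trace} applies with $d=1$ and $\theta=C/(A+C)=O(1/n)$. Let $M$ and $G$ be as in that lemma, and put $G'=\Id-MP$. Then $\|G-G'\|_\circ\le\delta^{-1/2}|Mv|=O(n^{-1/2})$. Apply Lemma~\ref{lem:rotation}(iii) to $MP$, keeping only the diagonal terms of $\|MP-U\|_D^2$:
\begin{align*}
\|G'\|_\circ^2&\ge2\kappa-1+\sum_k\big\{(1+a_k)(G'_{kk}-G^*_{kk})^2-a_k(G'_{kk})^2\big\}\\
&\ge2\kappa-1-\sum_ka_k(1+a_k)(G^*_{kk})^2=2\kappa-1-O(1/n).
\end{align*}
The second line minimizes each summand over $G'_{kk}$. Lemma~\ref{lem:trace} now gives $\tr G\ge\kappa-O(n^{-1/2})$, and hence
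\[
C\ge\theta A\ge(\tr G)^2\ge\kappa^2-O(n^{-1/2}).
\]

\paragraph{A preliminary estimator.}
Let $\eta\in[n^{-1/2},1]$, and set
\[
\Gamma=\diag(a_k|G^*e_k|^2),\qquad\Delta=\frac12\Gamma+\frac\eta n\Id,\qquad G=G^*+\Delta .
\]
Then $\|\Delta\|=O(1/n)$, $Q_G=Q_{G^*}$, and $\tr G=\kappa+\eta$ by Lemma~\ref{lem:rotation}(ii).

The variable $\rho=\sqrt A\,Q_G(v)$ does not depend on $y$. It has the form $\sum_{j<k}\rho_{jk}\xi_j\xi_k$ with $\rho_{jk}=O(1/n)$. Put $\rho_{kj}=\rho_{jk}$ and $\rho_{kk}=0$. We estimate the total $n\bar y$ by
\[
T_1=\hat S-J_G+\frac\rho A\sum_ka_kW_ky_k .
\]
The last term equals $Q_G(v)\ip vu+\rho\,s(u)$, where $s(u)=A^{-1}\sum_ka_ku_k\xi_k$. Write $\rho\,s(u)=\ip{\xi}{\Psi u}+r(u)$, with $r(u)$ orthogonal to every $\xi_j$. Then $\Psi_{jk}=\rho_{jk}a_k/A$, so $\|\Psi\|_F=O(1/n)$.

For multilinear polynomials of degree at most two in the $\xi_k$, the $L^4$ norm is at most a constant depending on $\delta$ times the $L^2$ norm \cite[Chapter 10]{odonnell}. Hence $\|r(u)\|_{L^2}\le\|\rho\|_{L^4}\|s(u)\|_{L^4}=O(|u|/n)$. With $M_1=U-\Delta+\Psi$, equation \eqref{eq:decomp} gives
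\[
T_1-n\bar y=\ip{\xi}{M_1u}-b_G(u)-Q_G(Pu)+r(u).
\]

Define a symmetric matrix $N$ by
\begin{equation}\label{eq:N}
|M_1u|^2+b_G(u)^2+\E Q_G(Pu)^2=|Pu|^2-\frac{2\eta}n|u|^2+u^\top Nu .
\end{equation}
We claim that $\|N\|_F=O(1/n)$. Write $\equiv$ for equality up to a matrix of Frobenius norm $O(1/n)$.
\begin{itemize}
\item Since $\|G^*\|_F=O(1)$ and $\|\Delta\|=O(1/n)$, we have $M_1^\top M_1\equiv P-2\Delta$.
\item The matrix of the form $b_G(u)^2$ has entries $O(n^{-2})$, so it is $\equiv0$.
\item By the equality in \eqref{eq:Q}, the matrix of $\E Q_G(u)^2$ differs from $\Gamma$ by entries $O(n^{-2})$. So the matrix of $\E Q_G(Pu)^2$ is $\equiv P\Gamma P\equiv\Gamma$.
\end{itemize}
These add up to $P-(2\eta/n)\Id$, which proves the claim. Taking $u=v$ in \eqref{eq:N}, and using $|M_1v|=O(1/n)$ and $b_G(v)=\tr G/\sqrt A$, we also get
\[
v^\top Nv=\frac{\kappa^2+O(\eta)}A .
\]

\paragraph{Removing the remainder.}
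Let $z=PNv$ and $N'=PNP+(n/\eta)zz^\top$. Then $PN'=N'$ and $\|N'\|_F=O(1/(\eta n))$. Since $2\ip zu\ip vu\le(n/\eta)\ip zu^2+(\eta/n)\ip vu^2$,
\begin{equation}\label{eq:Nprime}
N-N'\preceq(v^\top Nv+\eta/n)\,vv^\top .
\end{equation}
Our final estimator of the total is $T_2=T_1-J_{G_2}$, where $G_2=\frac12UN'$.

The part of $T_2-n\bar y$ that is linear in $\xi$ is $\ip{\xi}{(M_1-G_2)u}$. As $\|M_1^\top U-P\|=O(1/n)$, its second moment is
\[
|M_1u|^2-u^\top N'u+O(\eta^{-2}n^{-2})|u|^2 .
\]
The orthogonal remainder is the sum of two terms. The first is $-b_G(u)-Q_G(Pu)$, with $L^2$ norm $O(n^{-1/2})|u|$. The second is $r(u)-b_{G_2}(u)-Q_{G_2}(u)$, with $L^2$ norm $O(\eta^{-1}n^{-1})|u|$ by Cauchy--Schwarz and \eqref{eq:Q}. Combining these facts with \eqref{eq:N} and \eqref{eq:Nprime},
\[
\E(T_2-n\bar y)^2\le|Pu|^2+\frac{\kappa^2+O(\eta)}A\ip vu^2+\left\{O(\eta^{-1}n^{-3/2})-\frac{2\eta}n\right\}|u|^2 .
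\]
Take $\eta$ to be a large constant times $n^{-1/4}$, so that the braces are negative. By \eqref{eq:ridge}, $T_2/n$ then satisfies \eqref{eq:oracle} with $C=\kappa^2+O(n^{-1/4})$. \qed

\subsection{Proof of Theorem~\ref{thm:controls}}

For the upper bound, take $H=\Pi$ and $c_k=\nu La_k/A\ge\nu\Pi_{kk}$ in Lemma~\ref{lem:key}. Because $\Pi v=v$,
\[
\Big(\sum_kc_ky_k\Big)^2=\frac{\nu^2L^2}A\ip vu^2\le\frac{\nu^2L^2}A\,u^\top\Pi u .
\]
Also $\bar c=\nu L\alpha/A$ and $L\ge1$, so we may take $\tau=C_0L^2/A$. This gives \eqref{eq:fraction} with $\theta=\tau/(1+\tau)$.

For the lower bound, Lemma~\ref{lem:trace} gives $4\theta A\ge(1-\theta)^2d^2\ge(1-2\theta)d^2$, which rearranges to the claim. \qed

\subsection{Proof of Theorem~\ref{thm:efficient}}

\paragraph{Construction.}
Let $\ell=n^{1/12}$. Set $\omega=\min\{1,\inf_xa(x)\}$ if $\sup_xp(x)<1$, and $\omega=1/\ell$ otherwise. In both cases the sets $\mathcal X_n=\{x:\omega\le a(x)\le\ell\}$ increase to $\mathcal X$.

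Fix a sequence of sets that generates the $\sigma$-field of $\mathcal X$ and includes $\{a\le j\}$ for every positive integer $j$. Its first $\lfloor\log_2\ell\rfloor$ members cut $\mathcal X_n$ into at most $\ell$ cells. For a cell $s$, let $A_s=\sum_{k:X_k\in s}a_k$. Define
\[
H^0_{jk}=\frac{\sqrt{a_ja_k}}{A_s+\ell^{10}}\quad\text{if $X_j$ and $X_k$ lie in the same cell }s,
\]
and $H^0_{jk}=0$ otherwise. Let $z_k=a_k^{-1/2}\mathbf 1\{a_k\ge\omega\}$ and $H^1=(\omega/n)zz^\top$. Both matrices lie between $0$ and $\Id$. Put
\[
H=(1-\ell^{-1})H^0+\ell^{-1}H^1,\qquad c_*=\tfrac52\ell^{-8},\qquad c_k=c_*\mathbf 1\{a_k\ge\omega\},\qquad\tau=\frac{10}{\omega\ell^3}.
\]
We let $\mueff$ be the estimator of Lemma~\ref{lem:key} with these choices. The matrix $H^0$ performs the regression, and $H^1$ pays for the bias.

\paragraph{Part (i).}
We check the hypotheses of Lemma~\ref{lem:key}. If $a_k<\omega$, then $H_{kk}=c_k=0$. Otherwise,
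\[
(1+\tfrac32a_k)H^0_{kk}\le\tfrac52\ell\cdot\ell^{-9}=c_*,\qquad(1+\tfrac32a_k)H^1_{kk}\le\frac5{2n}\le c_* .
\]
Moreover,
\[
\Big(\sum_kc_ky_k\Big)^2=c_*^2\ip zu^2\le\frac{c_*^2n\ell}{\omega}\,u^\top Hu=\frac{25}{4\omega\ell^3}\,u^\top Hu,
\]
and $\frac32c_*\le15/(4\omega\ell^3)$. So the lemma applies, and $R(\mueff,y)\le|u|^2=R(\muHT,y)$.

\paragraph{Part (ii).}
Let $g_k=\sqrt{a_k}\,m(X_k)$. Assumption~\ref{ass} gives $\E|g|^2\le\E|u|^2=O(n)$, and
\[
n(\mueff-\mu)-\sum_k\psi_k=\ip\xi g-\gamma J_G .
\]
By \eqref{eq:decomp} and the bounds in the proof of Lemma~\ref{lem:key}, the second moment of this quantity, given all the pairs $(X_k,Y_k)$, is at most $|g-\gamma Gu|^2+(\tau+\frac43c_*)|u|^2$. Now $\tau\to0$, and
\[
\|\gamma G-H^0\|\le\tau(1+c_*)+c_*+\ell^{-1}\to0 .
\]
It therefore suffices to show that $\E|g-H^0u|^2=o(n)$. We follow the usual consistency argument for partitioning estimates \cite{gkkw}.

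Given the $X_k$, the coordinates of $u-g$ are independent and centered. Since $|H^0e_k|^2\le H^0_{kk}\le\ell^{-9}$,
\[
\E|H^0(u-g)|^2\le\ell^{-9}\,\E|u|^2=o(n).
\]
Next, let $f$ be any function that equals a constant $f_s$ on each cell $s$ and vanishes off $\mathcal X_n$. Applying \eqref{eq:ridge} within each cell gives
\begin{equation}\label{eq:approx}
|(\Id-H^0)g|^2\le g^\top(\Id-H^0)g\le\sum_ka_k\{m(X_k)-f(X_k)\}^2+\ell^{10}\sum_sf_s^2 .
\end{equation}

Fix $\epsilon>0$. The measure $a(x)\,d\mathcal D$ is finite on each set $\{a\le j\}$, and $m$ is square integrable under it. Hence there is a function $f_0$, measurable with respect to finitely many of the generating sets, with $\E[a(X)(m-f_0)^2(X)]<\epsilon$. For large $n$ we may take $f=f_0\mathbf 1_{\mathcal X_n}$ in \eqref{eq:approx}. The penalty is then at most $\ell^{11}\sup f_0^2=o(n)$. Dominated convergence gives $\limsup_nn^{-1}\E|(\Id-H^0)g|^2\le\epsilon$.

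As $\epsilon$ was arbitrary, $\E|g-H^0u|^2=o(n)$. The remaining statements follow because the $\psi_k$ are i.i.d.\ with mean zero and variance $\sigma^2_{\mathrm{eff}}<\infty$.

\paragraph{Part (iii).}
Here $a_k\ge\omega$ for every $k$, so all $c_k$ equal $c_*$. Given the pairs $(X_k,Y_k)$, the mean of $\mueff-\bar Y$ is $-\gamma c_*\bar Y$, and $\gamma c_*$ is not random. Hence
\[
\E(\mueff-\mu)^2=\E(\mueff-\bar Y)^2+(1-2\gamma c_*)\var(\bar Y),
\]
whereas $\E(\muHT-\mu)^2=\E(\muHT-\bar Y)^2+\var(\bar Y)$. Part (i) now gives \eqref{eq:super}. All $H_{kk}$ are positive, so strictness follows from Lemma~\ref{lem:key}. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

Write $\Delta=\hat\mu-\muHT$. The hypothesis says that for every finitely supported law,
\begin{equation}\label{eq:dom}
\E\Delta^2+2\,\E[\Delta(\muHT-\mu)]\le0 .
\end{equation}

\paragraph{The estimator is unbiased.}
Fix a finitely supported $\mathcal D_0$, with mean $\mu_0$, under which $\E\Delta=b_0$. For each real $r$ with $|r|\geq 1$, choose $x_r$ with $r^2a(x_r)\le1/|r|$. This is possible because $\sup_xp(x)=1$. For $t\in[0,1]$, let $\mathcal D_t$ be the mixture that draws from $\mathcal D_0$ with probability $1-t$, and equals $(x_r,r)$ with probability $t$. Let $\mu_t$ be its mean, and let $K$ count the draws from the second component.

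Conditioning on $K$ shows that $b_r(t)=\E_t\Delta$ is a polynomial of degree at most $n$, with
\[
t(1-t)b_r'(t)=\E_t[\Delta(K-nt)] .
\]
We have $b_r(0)=b_0$. Also $b_r(1)^2\le\E_1(\hat\mu-r)^2\le r^2a(x_r)/n$, which tends to zero as $|r|\to\infty$.

Now decompose
\[
\muHT-\mu_t=(r-\mu_0)(K/n-t)+\chi,\qquad\chi=\muHT-\E_t[\muHT\mid K].
\]
Since $r^2a(x_r)\le1$, the moment $\E_t\chi^2$ is bounded uniformly in $t$ and $r$. Using $\Delta^2+2\Delta\chi\ge-\chi^2$ in \eqref{eq:dom}, we find
\begin{equation}\label{eq:poly}
(r-\mu_0)\,t(1-t)\,b_r'(t)\le\tfrac n2\,\E_t\chi^2=O(1).
\end{equation}

Suppose $b_0<0$, and let $r\to+\infty$. Divide $b_r$ by its supremum norm on $[0,1]$, which is at least $|b_0|$. Along a subsequence, the coefficients converge to those of a polynomial of norm one. This limit is nonincreasing on $[0,1]$ by \eqref{eq:poly}, nonpositive at $0$, and zero at $1$. It therefore vanishes identically, a contradiction. Letting $r\to-\infty$ rules out $b_0>0$ in the same way. So $\E\Delta=0$ under every finitely supported law.

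\paragraph{The estimator is Horvitz--Thompson.}
Let $\mathcal D$ be finitely supported with $\E[Y\mid X]=0$. For small $|t|$, $(1+tY/p(X))\,d\mathcal D$ is again a finitely supported law. Differentiating the identity $\E\Delta=0$ at $t=0$ gives $\E[\Delta\sum_kY_k/p_k]=0$. Given the data, the unobserved $Y_k$ have mean zero, so $\E[\Delta\muHT]=0$. Since $\mu=0$, inequality \eqref{eq:dom} forces $\Delta=0$ almost surely.

Every data set has positive probability under some such law. Indeed, take the uniform law on the points $(x_k,\pm y_k)$, with $y_k=0$ for unobserved units. Hence $\Delta=0$ identically. \qed

\end{document}
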